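\documentclass{amsart}
\usepackage{amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A two-point proof of the Harnack estimate on the sphere]
{A two-point proof of the Harnack estimate for mean curvature flow on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Harnack inequality of Bryan and Ivaki for weakly convex mean curvature flow in $\sphere^{n+1}$. The maximum principle bounds the height of an earlier hypersurface over a tangent equator of a later one, and the Harnack inequality is the second order term of this bound. We also classify the weakly convex ancient solutions by an integral argument.
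\end{abstract}
\maketitle

Let $M^n$, $n\geq 2$, be a closed, connected manifold and let $F:M^n\times[0,T)\to\sphere^{n+1}\subset\RR^{n+2}$ be a smooth family of embeddings with
\[\partial_tF=-H\nu.\]
Here $\nu$ is the outer unit normal of $M_t:=F(M^n,t)$ in the unit sphere, and $H$ is the trace of the second fundamental form $A$. The solution is called weakly convex if $A\geq0$. The purpose of this note is to give a simple proof of the following result of Bryan and Ivaki \cite{BI}.

\begin{thmmain}[Harnack estimate]
Along a smooth, weakly convex mean curvature flow in $\sphere^{n+1}$ defined on $[0,T)$, the inequality
\[\partial_tH+\frac{H}{2t}+2\nabla_VH+A(V,V)-nH\geq0\]
holds for every $t\in(0,T)$ and every tangent vector $V$.
\end{thmmain}

Connectedness is no restriction here, as one may treat each component separately. Without the bonus term $-nH$, this is the inequality that Hamilton \cite{Hamilton} proved in $\RR^{n+1}$. We obtain it by letting $s\to t$ in the two-point estimate
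\[\ip{\nu(x,t)}{F(y,s)}\leq\frac{2\sqrt t}{\sqrt t+\sqrt s}\,\frac{1-\exp(-n(t-s))}{n}\,H(x,t),\qquad 0\leq s<t;\]
see Proposition \ref{prop: two-point}. The first factor on the right produces $H/2t$ and the second produces $-nH$. We also give a proof of the other main result of \cite{BI}.

\begin{thmmain}[Classification of ancient solutions]
An ancient, weakly convex, embedded mean curvature flow in $\sphere^{n+1}$ is a stationary equator or a family of shrinking geodesic spheres.
\end{thmmain}

The proofs of the Harnack estimate on the sphere that we know of all compute the evolution of the Harnack quantity, which already contains two derivatives of the curvature. This is done directly in \cite{BI,BIS1}. Bryan, Ivaki and Scheuer \cite{BIS3} shortened the calculation, and reached more general ambient spaces, with a reparametrization modeled on the Gauss map technique of Andrews \cite{Andrews 94}; see also \cite{BKS}. These arguments invert $A$, so they require a reduction to strictly convex solutions. The proof below uses only the evolution equations of $F$, $\nu$ and $H$. It needs neither Simons' identity nor any commutation of covariant derivatives, and it does not use $A^{-1}$ or the strong maximum principle.

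Our argument borrows from three sources. A function that compares $H(x)$ with $\ip{\nu(x)}{F(y)}$, and the use of a reflection to match the two tangent spaces, come from the non-collapsing estimate of Andrews \cite{Andrews 12}, which was carried over to the sphere in \cite{AHLW}. There both points lie on the same hypersurface. A maximum principle for two points at different times, with different weights on the two points, was used by Andrews, Hauer and Slegers \cite{AHS} to prove Harnack inequalities for heat equations. Finally, Bourni and Langford \cite{BL} derived Hamilton's inequality in $\RR^{n+1}$ from the concavity of the square root of the arrival time, a property which they trace back to Trudinger and to Evans and Spruck. The Euclidean analogue of our two-point estimate says that the graph of this square root lies below its tangent planes.

The classification was first obtained by Huisken and Sinestrari \cite[Theorem 6.1]{HS}, with a short pinching argument. The proof in \cite{BI} follows the one of Bryan and Louie \cite{Br-Lou} for curves, and combines the Harnack estimate with higher derivative estimates and Aleksandrov reflection; see \cite{BIS2} for other speeds. Our proof is independent of the Harnack estimate. It rests on the observation that the variance of a linear function over $M_t$ cannot increase.

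\section{Preliminaries}
We regard $F$ and $\nu$ as maps into $\RR^{n+2}$, and tangent spaces of $M_t$ as linear subspaces of $\RR^{n+2}$. Write $g_{ij}$, $\nabla$, $\Delta$ and $d\mu$ for the induced metric, connection, Laplacian and measure, $h_{ij}$ for the components of $A$, and $\kappa_1,\ldots,\kappa_n$ for the principal curvatures. The Gauss and Weingarten formulas are
\[\nabla_i\nabla_jF=-h_{ij}\nu-g_{ij}F,\qquad \nabla_i\nu=h_i^j\nabla_jF.\]
Together with the Codazzi equation they give
\begin{equation}\label{eq: laplacians}
\Delta F=-H\nu-nF,\qquad \Delta\nu=\nabla H-|A|^2\nu-HF.
\end{equation}

If $A\geq0$, then all sectional curvatures of $M_t$ are at least $1$ by the Gauss equation. We quote two classical facts about this situation. The first is the equivalence of the usual notions of convexity, due to do Carmo and Warner \cite{dCW}: a closed, connected, orientable hypersurface of $\sphere^{n+1}$, $n\geq2$, with sectional curvatures at least $1$ is an equator or the boundary of a convex body in an open hemisphere. In the latter case $A\geq0$ forces $\nu$ to point out of the body. Hence in both cases
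\begin{equation}\label{eq: convex}
\ip{\nu(x,t)}{F(y,t)}\leq0\quad\mbox{for all }x,y\in M^n.
\end{equation}
The second is needed only for the classification. By the theorem of Lichnerowicz \cite{Lich}, a closed, connected $n$-manifold with $Rc\geq(n-1)g$, $n\geq2$, satisfies
\begin{equation}\label{eq: poincare}
n\int(f-\bar f)^2\,d\mu\leq\int|\nabla f|^2\,d\mu
\end{equation}
for every smooth function $f$ with mean value $\bar f$.

The next lemma will be applied to two tangent spaces.

\begin{lemma}\label{lem: reflection}
Let $\nu,p,q\in\RR^{n+2}$ be unit vectors with $p\perp\nu$. Let $P=\{\nu,p\}^{\perp}$, and let $\hat P$ be an $n$-dimensional subspace orthogonal to $\nu$ and to $q$. Then there is a linear isometry $R:P\to\hat P$ such that $\ip{e}{Re}\geq\ip pq$ for all unit vectors $e\in P$.
\end{lemma}
\begin{proof}
Choose a unit vector $\hat p$ orthogonal to $\hat P$ and $\nu$, with $\alpha:=\ip{p}{\hat p}\geq0$. Since $q$ lies in the span of $\hat p$ and $\nu$, we have $\ip pq=\alpha\ip{\hat p}{q}\leq\alpha$. The reflection $R$ across $(p+\hat p)^\perp$ fixes $\nu$ and sends $p$ to $-\hat p$, so it maps $P$ onto $\hat P$. A unit vector $e\in P$ satisfies $\ip{e}{\hat p}^2\leq1-\alpha^2$, and therefore
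\[\ip{e}{Re}=1-\frac{2\ip{e}{p+\hat p}^2}{|p+\hat p|^2}=1-\frac{\ip{e}{\hat p}^2}{1+\alpha}\geq\alpha.\qedhere\]
\end{proof}

\section{Evolution equations}
The following equations are standard (cf.\ \cite{Huisken}); we include their derivation.

\begin{lemma}\label{lem: evolution}
Every mean curvature flow in $\sphere^{n+1}$ satisfies
\begin{enumerate}
\item $(\partial_t-\Delta)F=nF$,
\item $(\partial_t-\Delta)\nu=|A|^2\nu+2HF$,
\item $(\partial_t-\Delta)H=(|A|^2+n)H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $|\nu|^2=1$, $\ip{\nu}{F}=0$ and $\ip{\nu}{\partial_iF}=0$ in time gives $\partial_t\nu=\nabla H+HF$. Thus (1) and (2) follow from \eqref{eq: laplacians}. From $g_{ij}=\ip{\partial_iF}{\partial_jF}$ and $h_{ij}=\ip{\partial_iF}{\partial_j\nu}$ we then get
\[\partial_tg_{ij}=-2Hh_{ij},\qquad\partial_th_{ij}=\nabla_i\nabla_jH-Hh_i^kh_{kj}+Hg_{ij},\]
and (3) follows because $H=g^{ij}h_{ij}$.
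\end{proof}

Fix $\lambda\in[0,1)$. The function
\[c(t):=\frac{2}{1+\lambda}\,\frac{1-\exp(-n(1-\lambda^2)t)}{n}\]
solves
\begin{equation}\label{eq: ode}
c'+n(1-\lambda^2)c=2(1-\lambda),\qquad c(0)=0.
\end{equation}
On $M^n\times M^n\times[0,T)$ define
\[Z(x,y,t):=c(t)H(x,t)-\ip{\nu(x,t)}{F(y,\lambda^2t)}.\]
When working with $Z$, we evaluate $F,\nu,H,A$ at $(x,t)$ and put $\hat F:=F(y,\lambda^2t)$. The Laplacian $\Delta_x$ acts in $x$ with the metric $g(t)$, and $\Delta_y$ acts in $y$ with the metric $g(\lambda^2t)$.

\begin{lemma}\label{lem: Z}
The function $Z$ satisfies
\[(\partial_t-\Delta_x-\lambda^2\Delta_y)Z=(|A|^2+n\lambda^2)Z+2H\big(1-\lambda-\ip{F}{\hat F}\big).\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem: evolution} we have $(\partial_t-\lambda^2\Delta_y)\hat F=n\lambda^2\hat F$, and the left-hand side equals
\[c'H+(|A|^2+n)cH-(|A|^2+n\lambda^2)\ip{\nu}{\hat F}-2H\ip{F}{\hat F}.\]
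Now substitute $\ip{\nu}{\hat F}=cH-Z$ and use \eqref{eq: ode}.
\end{proof}

\section{Harnack estimate}
\subsection{The two-point estimate}

\begin{proposition}\label{prop: two-point}
Let $M_t$ be a smooth, weakly convex mean curvature flow in $\sphere^{n+1}$ defined on $[0,T)$. For all $x,y\in M^n$ and $0\leq s<t<T$,
\begin{equation}\label{eq: two-point}
\ip{\nu(x,t)}{F(y,s)}\leq\frac{2\sqrt t}{\sqrt t+\sqrt s}\,\frac{1-\exp(-n(t-s))}{n}\,H(x,t).
\end{equation}
\end{proposition}
\begin{proof}
For $\lambda=\sqrt{s/t}$, this is the inequality $Z(x,y,t)\geq0$. So we fix $\lambda\in[0,1)$ and $T'<T$, and show that $Z\geq0$ on $M^n\times M^n\times[0,T']$. At $t=0$ this holds by \eqref{eq: convex}.

Suppose that $Z$ is negative somewhere, and choose a constant $K$ with $K>|A|^2+n$ on $M^n\times[0,T']$. Then $\exp(-Kt)Z$ attains a negative minimum at a point $(x,y,t)$ with $t>0$. There we have
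\begin{equation}\label{eq: time}
\partial_tZ\leq KZ<(|A|^2+n\lambda^2)Z.
\end{equation}

Since the derivative of $Z$ in $y$ vanishes, the tangent space $\hat P$ of $M_{\lambda^2t}$ at $\hat F$ is orthogonal to $\nu$. It is also orthogonal to $\hat F$, so Lemma \ref{lem: reflection} applies with $p=F$ and $q=\hat F$. Let $e_1,\ldots,e_n$ be orthonormal principal directions of $M_t$ at $F$. The vectors $\hat e_i:=Re_i$ form an orthonormal basis of $\hat P$, and
\begin{equation}\label{eq: frames}
\ip{F}{\hat F}\leq\ip{e_i}{\hat e_i}\leq1.
\end{equation}

Move $x$ and $y$ simultaneously along geodesics of $g(t)$ and $g(\lambda^2t)$, with initial velocities $e_i$ and $\lambda\hat e_i$. The second derivative of $Z$ along this curve is nonnegative at the minimum, and its mixed term is $-2\ip{\nabla_{e_i}\nu}{\lambda\hat e_i}=-2\lambda\kappa_i\ip{e_i}{\hat e_i}$. Summing over $i$ gives
\[\Delta_xZ+\lambda^2\Delta_yZ\geq2\lambda\sum_i\kappa_i\ip{e_i}{\hat e_i}.\]
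Hence Lemma \ref{lem: Z}, $\kappa_i\geq0$ and \eqref{eq: frames} imply
\begin{align*}
\partial_tZ-(|A|^2+n\lambda^2)Z&\geq2\sum_i\kappa_i\big(1-\lambda+\lambda\ip{e_i}{\hat e_i}-\ip{F}{\hat F}\big)\\
&\geq2\sum_i\kappa_i\big(\ip{e_i}{\hat e_i}-\ip{F}{\hat F}\big)\geq0.
\end{align*}
This contradicts \eqref{eq: time}.
\end{proof}

\subsection{Proof of the Harnack estimate}
Fix $x\in M^n$, $t\in(0,T)$ and a tangent vector $V$ at $x$. Let $\gamma$ be the geodesic of $g(t)$ with $\gamma(0)=x$ and $\gamma'(0)=-V$. We apply \eqref{eq: two-point} with $y=\gamma(\tau)$ and $s=t-\tau$, and expand both sides for small $\tau>0$.

The left-hand side is $\varphi(\tau):=\ip{\nu(x,t)}{F(\gamma(\tau),t-\tau)}$. Since $\partial_tF=-H\nu$ and the first derivatives of $\nu$ are orthogonal to $\nu$, we have $\varphi(0)=0$, $\varphi'(0)=H$ and
\[\varphi''(0)=\ip{\nu}{\partial_t^2F+2\nabla_V\partial_tF+\nabla^2F(V,V)}=-\partial_tH-2\nabla_VH-A(V,V).\]
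The right-hand side is
\[\Big(1+\frac{\tau}{4t}+O(\tau^2)\Big)\Big(\tau-\frac{n\tau^2}{2}+O(\tau^3)\Big)H=\tau H+\frac{\tau^2}{2}\Big(\frac{H}{2t}-nH\Big)+O(\tau^3).\]
The first order terms cancel, and we are left with
\[0\leq\frac{\tau^2}{2}\Big(\partial_tH+\frac{H}{2t}+2\nabla_VH+A(V,V)-nH\Big)+O(\tau^3).\]
Divide by $\tau^2$ and let $\tau\to0$.\qed

\section{Classification of Ancient Solutions}
Let $M_t$, $t\in(-\infty,T)$, be a weakly convex, embedded solution. For a unit vector $\omega\in\RR^{n+2}$, put $f:=\ip{F}{\omega}$, let $\bar f(t)$ be its mean value over $M_t$, and set
\[v_\omega(t):=\int_{M_t}(f-\bar f)^2\,d\mu.\]
This quantity vanishes exactly when $M_t$ lies in an affine hyperplane orthogonal to $\omega$.

\begin{lemma}\label{lem: variance}
For every $\omega$, the function $v_\omega$ is nonincreasing.
\end{lemma}
\begin{proof}
We have $\partial_tf=\Delta f+nf$ by Lemma \ref{lem: evolution}, as well as $\partial_t\,d\mu=-H^2d\mu$ and $\int(f-\bar f)\,d\mu=0$. Therefore
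\[v_\omega'=-2\int|\nabla f|^2\,d\mu+2n\int(f-\bar f)^2\,d\mu-\int H^2(f-\bar f)^2\,d\mu,\]
which is nonpositive by \eqref{eq: poincare}.
\end{proof}

\begin{proof}[Proof of the classification]
By Lemma \ref{lem: variance}, $v:=\min_{|\omega|=1}v_\omega$ is nonincreasing. Let $|\Omega_t|$ be the volume of the region bounded by $M_t$ for which $\nu$ is the outer normal. At a given time $t$, take $\omega=-\nu(x,t)$ for any $x\in M^n$. Then $0\leq f\leq1$ on $M_t$ by \eqref{eq: convex}. Integrating the first identity of \eqref{eq: laplacians}, we find
\[nv(t)\leq n\int f^2\,d\mu\leq n\int f\,d\mu=-\int H\ip{\nu}{\omega}\,d\mu\leq\int H\,d\mu=-\frac{d}{dt}|\Omega_t|.\]
Since $v$ is nonincreasing, it follows that for all $s<t$
\[n(t-s)v(t)\leq|\Omega_s|-|\Omega_t|\leq|\sphere^{n+1}|.\]
Letting $s\to-\infty$ gives $v(t)=0$.

Thus each $M_t$ lies in an affine hyperplane. Being a closed $n$-manifold, it is the whole $n$-sphere that this hyperplane cuts out of $\sphere^{n+1}$, so it determines the unit normal $\omega$ of the hyperplane up to sign. By Lemma \ref{lem: variance}, a vector $\omega$ with $v_\omega=0$ at one time has $v_\omega=0$ at all later times. Hence a single $\omega$ serves for all $t$. The corresponding function $f$ depends on $t$ alone and satisfies $f'=nf$, so
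\[M_t=\{z\in\sphere^{n+1}:\ip{z}{\omega}=a\exp(nt)\}\]
for a constant $a$. If $a=0$, this is a stationary equator. Otherwise it is a family of concentric geodesic spheres shrinking from the equator $\omega^\perp\cap\sphere^{n+1}$.
\end{proof}

\end{document}
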